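\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\ \rule{1mm}{2mm}\medskip}
\newenvironment{proofof}[2]{\noindent {\it Proof of #1}~#2: \ }{~\rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theirtheorem}{Theorem}
\newtheorem{theirlemma}[theirtheorem]{Lemma}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Zero-sum Subsequences of Constant Weight:\\
The Davenport Constant of a $p$-Group\\ Plus a Group of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Davenport constant $D(G)$ has been known since 1969 for $p$-groups and
for groups of rank two. We determine it for a direct sum of the two. If $P$
is any finite abelian $p$-group and $m\mid n$, then
$D(P\oplus C_m\oplus C_n)=D(P)+m+n-2$, provided that $m$ is divisible by a
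power of $p$ not less than $48p^2D(P)$. The other prime factors of $m$ and
$n$ are unrestricted. For the same groups we prove Gao's conjecture on
missing subsums and solve Girard's problem on zero-sum subsequences of
distinct lengths. We also prove the rank three conjecture
$D(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})=n_1+n_2+n_3-2$ when $n_1$ is $p^a$
or $2p^a$ and $p^2n_1\mid n_2$, for $p\ge 17$. For the smaller primes a
slightly higher power of $p$ suffices.
\end{abstract}

\section{Introduction and main results}

A recent paper recalls the following problem:

``A standing conjecture is that $D(G)=D^*(G)$ for $G=C_n^r$ or
${\rm rank}(G)=3$'' (D. Han and H. Zhang \cite{HZD}; see
\cite[Conjecture 3.5]{GG}).

Here $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $n_1\mid\cdots\mid n_r$. The
Davenport constant $D(G)$ is the least $\ell$ such that every sequence of
$\ell$ elements of $G$ has a nonempty zero-sum subsequence, and
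$D^*(G)=1+\sum (n_i-1)$ is its obvious lower bound.

The first half of the conjecture was settled by Gao, Geroldinger, Wang and
Zeng \cite{GGWZ}: it is false in general, and true when $n$ is large in
terms of $r$. The second half is open. Among the known cases are $n_1=2$
(by \cite{vEB} and the inverse theorems for rank two), $n_1=n_2=3$
\cite{BS}, and the groups $C_b^3\oplus P$ with $b\le 4$ and $P$ a $p$-group
of order prime to $b$ \cite{PRT}. Equality may fail in rank four \cite{GS},
and $D(G)-D^*(G)$ is unbounded in each rank $\ge 5$ \cite{Wang}.

The two basic cases of equality, due to Olson \cite{OI,OII} and to
Kruyswijk, are the $p$-groups and the groups of rank at most two. It is
also classical that one cyclic summand may be added to a $p$-group:

\begin{theirtheorem}\label{cyclic} (see \cite{vEB,Ger})
Let $P$ be a finite abelian $p$-group. If $n$ is divisible by a power of
$p$ not less than $D(P)$, then $D(P\oplus C_n)=D(P)+n-1$.
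\end{theirtheorem}

We show that a group of rank two may be added. Let us say that $x$
\emph{extends} a sequence $S$ if $S\cdot x$ is zero-sum free.

\begin{theorem}\label{main}
Let $P$ be a finite abelian $p$-group and let $G=P\oplus C_m\oplus C_n$,
where $m\mid n$. Assume that $m$ is divisible by a power of $p$ not less
than $48p^2D(P)$. Then the following hold:
\begin{itemize}
\item[(i)] $D(G)=D^*(G)=D(P)+m+n-2$.
\item[(ii)] For every zero-sum free sequence $S$ of length $D(G)-2$, some
homomorphism $G\to\F_p$ takes the value $1$ at all elements extending $S$.
\item[(iii)] Every sequence of $D(G)+n$ elements of $G$ has two nonempty
zero-sum subsequences of distinct lengths, and $D(G)+n$ is the least such
number.
\end{itemize}
\end{theorem}

By (ii), the nonzero elements that are not subsums of $S$ lie in a coset
avoiding $0$. Gao \cite{Gao} conjectured this for all groups. It is known
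for $p$-groups and in rank two, but it is false in general \cite{GWY}; see
also \cite{GY}. Part (iii) answers, for these groups, a question that
Girard \cite{Gir} raised after Gao, Hamidoune and Wang \cite{GHW} proved
Graham's conjecture on sequences with a single zero-sum length.

In rank three the hypothesis can be weakened. Put $c_2=2^6$, $c_3=3^4$,
$c_p=p^3$ for $5\le p\le 13$ and $c_p=p^2$ for $p\ge 17$.

\begin{theorem}\label{three}
Let $G=C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$, where $n_1=bq$ with $q$ a
power of the prime $p$, and $c_pn_1\mid n_2\mid n_3$. Then $D(G)=D^*(G)$ if
$b\le 2$, and $D(G)\le D^*(G)+16(b-1)$ for every $b$.
\end{theorem}

We do not settle the rank three conjecture in full: the divisibility by
$c_p$ is used in an essential way.

The plan of the proof goes back to van Emde Boas \cite{vEB}; see also
\cite{Gao,PRT}. One takes short subsequences with sums in a subgroup of rank
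two out of a zero-sum free sequence. What remains satisfies a weighted form
of Graham's hypothesis: in the quotient group, all its nonempty zero-sum
subsequences have the same weight. The papers just cited use homocyclic
quotients. We use a quotient $P\oplus C_Q^2$ with $Q$ a large power of $p$.
We show that it has enough short zero-sum subsequences, whatever the rank of
$P$, and that the weight may be taken in $\F_p$, where Olson's congruence
applies to it.

Here are some examples.
\begin{itemize}
\item $D(C_2^r\oplus C_m\oplus C_n)=r+m+n-1$ if $2^e\mid m\mid n$ and
$2^e\ge 192(r+1)$.
\item $D(C_p\oplus C_{p^3s}\oplus C_{p^3st})=p+p^3s+p^3st-2$ for all $s,t$
and all primes $p\ge17$.
\item The power of $p$ in Theorem \ref{main} must grow with $P$, however
large $m$ and $n$ are. This follows from a construction of the kind used by
Liu \cite{Liu}. Let $2\mid m\mid n=2^eb$ with $b>1$ odd, and let $s>2^e$.
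Let $P$ be the quotient of $\F_2^{2^s-1}$ by the simplex code, and let $h_i$
be the images of the unit vectors. All nonempty zero-sum subsequences of
$\prod h_i$ have length $2^{s-1}$. If $2^{s-1}y\equiv 2^e\pmod n$, then
$$(0,1,0)^{m-1}\cdot(0,0,1)^{n-2^e-1}\cdot\prod_i (h_i,0,y)$$
is zero-sum free and has length $D^*(G)+s-2^e-1\ge D^*(G)$.
\end{itemize}

\section{Preliminaries}

All groups are finite and abelian. Sequences are written multiplicatively,
and a subsequence is determined by a set of positions. We write $|S|$ for
the length of $S$ and $\sigma(S)$ for its sum. The empty sum counts as a
subsum. We denote by $\eta(G)$ the least $\ell$ such that any $\ell$
elements of $G$ have a nonempty zero-sum subsequence of length at most
$\exp(G)$.

We shall use the following known results.

\begin{theirtheorem}\label{olson} (Olson \cite{OI})
Let $H$ be a $p$-group and let $J$ be the augmentation ideal of $\F_p[H]$.
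Then $D(H)=D^*(H)$ and $J^{D(H)}=0$.
\end{theirtheorem}

Say that an integer valued function $f$ on the subsequences of $S$ has
\emph{degree} $\le\delta$ if it is an integer combination of indicator
functions of the conditions ``$T$ contains $I$'', with $|I|\le\delta$.
Suppose that the terms carry nonnegative integer weights, and let
$\omega(T)$ be the total weight of $T$. By Vandermonde's identity,
$\binom{\omega(T)}{\delta}$ has degree $\le \delta$.

\begin{theirlemma}\label{cong} (folklore)
Let $S$ be a sequence over a $p$-group $H$, and let $f$ have degree
$\le |S|-D(H)$. Then $\sum_{\sigma(T)=0}(-1)^{|T|}f(T)\equiv0\pmod p$.
\end{theirlemma}

Indeed, for the indicator attached to $I$, the sum is up to sign the
coefficient of $X^{-\sigma(I)}$ in the product of the $1-X^g$ over the terms
$g$ outside $I$. This product vanishes by Theorem \ref{olson}.

\begin{theirtheorem}\label{two} (\cite{OII}, \cite[Theorem 5.8.3]{GH})
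If $k\mid k'$, then $D(C_k\oplus C_{k'})=k+k'-1$ and
$\eta(C_k\oplus C_{k'})=2k+k'-2$.
\end{theirtheorem}

\begin{theirtheorem}\label{egz}
Any $\ell$ elements of $C_k^r$ have a zero-sum subsequence of length $k$ in
the following cases: $r=1$ and $\ell=2k-1$ (Erd\H{o}s, Ginzburg and Ziv
\cite{EGZ}); $r=2$ and $\ell=4k-3$ (Reiher \cite{RK}); $r$ arbitrary and
$\ell=\binom{2r}{r}(k-1)+1$ (Han and Zhang \cite{HZ}).
\end{theirtheorem}

The last case is needed only for Theorem \ref{three}. On adjoining $k-1$
zeros, it gives
\begin{equation}\label{eta3}
\eta(C_k^3)\le 19k-18.
\end{equation}

Our deepest tool is part of Schmid's description \cite{Sch} of the longest
minimal zero-sum sequences in rank two. It holds unconditionally by the work
of Gao, Geroldinger and Grynkiewicz \cite{GGG} and of Reiher \cite{RB}.

\begin{theirtheorem}\label{inverse} (\cite{Sch,GGG,RB})
Let $K=C_k\oplus C_{k'}$ with $k\ge2$ and $k\mid k'$. Every minimal zero-sum
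sequence of length $D(K)$ over $K$ has the form $g^{sk-1}\cdot V$, where $V$
consists of $s'k$ terms of a coset $h+\langle g\rangle$, the elements $g,h$
generate $K$, and $s,s'$ are positive integers.
\end{theirtheorem}

Finally, the definition of $\eta$, applied $j$ times, gives:

\begin{theirlemma}\label{extract} (folklore)
Let $K$ be a subgroup of $G$ and put $e=\exp(G/K)$. A sequence of at least
$(j-1)e+\eta(G/K)$ elements of $G$ has $j$ disjoint nonempty subsequences,
each of length at most $e$ and with sum in $K$.
\end{theirlemma}

\section{Proofs of the main results}

We need four lemmas. The first is a bound of Erd\H{o}s--Ginzburg--Ziv type
which does not involve the rank of $P$. Linear dependences modulo
polynomials of bounded degree were used for such bounds in \cite{Zak};
compare also \cite{HZ}.

\begin{lemma}\label{short}
Let $P$ be a $p$-group and let $u\ge 3D(P)$ be a power of $p$. Any $12u-5$
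elements of $H=P\oplus C_u^2$ have a zero-sum subsequence of length $u$.
\end{lemma}

\begin{proof}
Since $\exp(P)\le D(P)\le u$, we have $uH=0$. Let $I$ and $J$ be the
augmentation ideals of $\F_p[P]$ and $\F_p[C_u^2]$. We keep these letters
for the ideals that they generate in larger rings. By Theorem \ref{olson},
$I^{D(P)}=J^{2u-1}=0$.

Let $\bar b$ be the projection of a term $b$ on $C_u^2$. Attach to $b$ the
class of $X^{\bar b}$ in $\F_p[C_u^2]/J^3$, a space of dimension at most $6$.
Remove a subsequence $B_1$ of at most $6$ terms whose vectors span the
vectors of all the terms. Remove $B_2$ from what is left in the same way,
and continue up to $B_{2u-1}$. Some term $g$ remains, since
$12u-5>6(2u-1)$. For each $j$ there are $\lambda_b\in\F_p$ with
$$X^{\bar g}-\sum_{b\in B_j}\lambda_bX^{\bar b}\in J^3.$$
Put $\mu_j=\sum_{b\in B_j}\lambda_bX^{b-g}\in\F_p[H]$. Then
$1-\mu_j\in I+J^3$. In the ring $\F_p[H][Y]/(Y^u-1)$ we have $(1-Y)^u=0$ and
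$$1-Y\mu_j\in (1-Y)+I+J^3.$$
In a nonzero product of elements of these three ideals, the number of
factors is at most
$$(u-1)+(D(P)-1)+\frac{2u-2}{3}<2u-1.$$
Hence $\prod_{j=1}^{2u-1}(1-Y\mu_j)=0$.

The term $1$ of the expanded product must cancel. So there are a nonempty
set $A\subseteq[1,2u-1]$ with $u\mid |A|$ and terms $b_j\in B_j$ such that
$\sum_{j\in A}(b_j-g)=0$. Then $|A|=u$ and $\sum_{j\in A}b_j=ug=0$.
\end{proof}

The next lemma deals with the weights. The polynomial method was applied to
Graham's problem in $p$-groups by Girard \cite{Gir}.

\begin{lemma}\label{weight}
Let $K$ be a subgroup of $G$ such that $H=G/K$ is a $p$-group of exponent
$Q$. Let $\chi:K\to\F_p$ be a homomorphism and let $R$ be a sequence over
$G$. For $y\in G$, put
$$\phi(y)=\sum_T(-1)^{|T|}\bigl(1-\chi(y+\sigma(T))\bigr),$$
where $T$ runs over the subsequences of $R$ with $y+\sigma(T)\in K$. Assume
that $|R|\ge D(H)+Q-2$, or that $\chi=0$ and $|R|\ge D(H)-2$. Then
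$\phi(0)-\phi$ is a homomorphism $G\to\F_p$.
\end{lemma}

\begin{proof}
Let $y,y'\in G$. Sorting the subsequences of $R\cdot y\cdot y'$ according to
their use of the last two terms, we get
\begin{equation}\label{second}
\phi(0)-\phi(y)-\phi(y')+\phi(y+y')
=\sum_T(-1)^{|T|}\bigl(1-\chi(\sigma(T))\bigr),
\end{equation}
where $T$ now runs over the subsequences of $R\cdot y\cdot y'$ with sum in
$K$. We must show that this vanishes. Under the second assumption, this is
Lemma \ref{cong} with $f=1$.

Under the first one, extend $\chi/p:K\to\mathbb Q/\mathbb Z$ to a
homomorphism $\psi:G\to\mathbb Q/\mathbb Z$. As $QG\subseteq K$, we have
$pQ\psi=0$. Give each term $g$ a nonnegative integer weight $\omega(g)$ with
$\psi(g)=\omega(g)/(pQ)$ in $\mathbb Q/\mathbb Z$. If $\sigma(T)\in K$, then
$\omega(T)\equiv Q\chi(\sigma(T))\pmod{pQ}$, and Lucas' theorem gives
$$\chi(\sigma(T))\equiv\binom{\omega(T)}{Q}\pmod p.$$
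The right side has degree $\le Q\le |R|+2-D(H)$. So \eqref{second} vanishes
by Lemma \ref{cong}.
\end{proof}

Call a group $G$ \emph{$p$-good} if, for every zero-sum free sequence $S$ of
length $D^*(G)-2$, some homomorphism $\chi:G\to\F_p$ takes the value $1$ at
all elements extending $S$. Note that
\begin{equation}\label{good}
\mbox{if $G$ is $p$-good, then } D(G)=D^*(G).
\end{equation}
For if $S\cdot x\cdot y$ were zero-sum free of length $D^*(G)$, then each of
$x$, $y$ and $x+y$ would extend $S$, and $\chi(x)=\chi(y)=\chi(x+y)=1$ is
impossible.

In rank two, the extending elements are known to lie in a coset avoiding
$0$. We need a coset of the prescribed index $p$, so we give a proof.

\begin{lemma}\label{coset}
Let $w\ge3$ be a power of $p$ and let $w\mid k\mid k'$. Then
$K=C_k\oplus C_{k'}$ is $p$-good.
\end{lemma}

\begin{proof}
Let $W$ be zero-sum free of length $k+k'-3$ and let $E$ be the set of
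elements extending $W$. We may assume that $E\ne\emptyset$. For $x\in E$,
the sequence $W\cdot x\cdot(-x-\sigma(W))$ is a minimal zero-sum sequence of
length $D(K)$. Write it as in Theorem \ref{inverse}. Then
$$W=g^{sk-1-i}\cdot V',\qquad |V'|=s'k-2+i,\qquad i\in\{0,1,2\},$$
where the terms of $V'$ lie in $h+\langle g\rangle$ and $(s+s')k=k+k'$. All
these data may depend on $x$.

\medskip
{\bf Case 1} $i\ge1$ for some $x\in E$.

Since $w\ge 3$, we can take $sk/w-1$ disjoint copies of $g^w$ out of
$g^{sk-1-i}$. By the Erd\H{o}s--Ginzburg--Ziv theorem, any $2w-1$ terms of
$h+\langle g\rangle$ contain $w$ terms with sum in $wK$. Since
$|V'|\ge s'k-1$, we can take $s'k/w-1$ such subsequences out of $V'$. A
sequence $R$ of length $2w-3$ is left.

The sums of the removed subsequences form a zero-sum free sequence over $wK$
of length $(k+k')/w-2=D(wK)-1$. Its subsums therefore fill $wK$. Hence, for
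every $y\in E$, no nonempty subsequence of $R\cdot y$ has its sum in $wK$.

Apply Lemma \ref{weight} to the subgroup $wK$ of $K$, with $\chi=0$. This is
allowed, since $D(K/wK)=2w-1$. We have $\phi(0)=1$ and $\phi=0$ on $E$, so
$1-\phi$ is the required homomorphism.

\medskip
{\bf Case 2} $i=0$ for all $x\in E$.

Write $g_x$ for $g$ and $L_x$ for $h+\langle g\rangle$. Congruences between
elements will be modulo $kK$. The elements $g,h$ give a basis of
$K/kK\cong C_k^2$. So $g_x\notin L_x$, and some homomorphism $K\to\F_p$
equals $1$ on $L_x+kK$. It is enough to show that $E$ lies in one of the
sets $L_x+kK$.

The multiplicity of $g_x$ in $W$ is $\equiv-1\pmod k$. The coset $L_x$
contains $x$ and all the other terms of $W$. There is at least one such
term, as $k\ge 3$, so $L_x$ is determined by $g_x$. We are done if $g_x$
does not depend on $x$.

Suppose that $g_x$ takes two distinct values $g$ and $g'$. The corresponding
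cosets are $g'+\langle g\rangle$ and $g+\langle g'\rangle$, and $g,g'$ give
a basis of $K/kK$. Any other term of $W$ lies in both cosets, so it is
$\equiv g+g'$. A third value $g''$ of $g_x$ would satisfy $g''\equiv g+g'$
and, in the same way, $g'\equiv g+g''$. This gives $2g\equiv0$, contradicting
$k\ge 3$. Therefore
\begin{equation}\label{lines}
E\subseteq (g'+\langle g\rangle)\cup(g+\langle g'\rangle).
\end{equation}

Put $N=k'/k=|kK|$, so that $|W|=(N+1)k-3$. Each of the classes of $g$, $g'$
and $g+g'$ contains a number $\equiv -1\pmod k$ of terms of $W$. We can thus
remove $N-2$ subsequences, each made of $k$ congruent terms, and leave
$$R=g^{k-1}\cdot g'^{\,k-1}\cdot f_1\cdot\ldots\cdot f_{k-1},
\qquad f_j\equiv g+g'.$$
The $N-2$ sums form a zero-sum free sequence over $kK$. It has $N-1$ distinct
partial sums, so at most one element $z$ of $kK$ extends it. Hence, for all
$x\in E$, every nonempty subsequence of $R\cdot x$ with sum in $kK$ has the
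same sum $z\neq0$.

The subsequences $g^{k-1}g'^{\,k-1}f_j$ show that all the $f_j$ have one
value $f$. Comparing with $g^{k-2}g'^{\,k-2}f^2$, we get $f=g+g'$ and
$z=kg+kg'$. By symmetry we may assume that $kg\ne0$.

Let $x\in E\cap(g'+\langle g\rangle)$, say $x\equiv g'-\alpha g$ with
$0\le\alpha\le k-1$. If $\alpha\le k-2$, then
$$x\cdot g'^{\,k-1}\cdot g^{\alpha}\quad\mbox{and}\quad
x\cdot f^{k-1}\cdot g^{\alpha+1}$$
are subsequences of $R\cdot x$ whose sums lie in $kK$ and differ by $kg$,
which is impossible. So $\alpha=k-1$ and $x\equiv g+g'$. By \eqref{lines},
$E\subseteq g+\langle g'\rangle+kK$, as required.
\end{proof}

\begin{lemma}\label{transfer}
Let $P$ be a $p$-group and put $d=D(P)-1$. Let $u,v,w$ be powers of $p$ with
$uP=0$, $w\ge 3$ and
\begin{equation}\label{hyp}
\eta(P\oplus C_u^2)\le (v+3)u+d-3.
\end{equation}
If $uvw\mid m\mid n$, then $G=P\oplus C_m\oplus C_n$ is $p$-good.
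\end{lemma}

\begin{proof}
Put $Q=uv$, $K=QG\cong C_{m/Q}\oplus C_{n/Q}$ and
$H=G/K\cong P\oplus C_Q^2$. We first show that
\begin{equation}\label{etaH}
\eta(H)\le (3v-3)u+\eta(P\oplus C_u^2)\le 4Q+d-3.
\end{equation}
By Lemma \ref{extract}, any $(3v-3)u+\eta(P\oplus C_u^2)$ elements of $H$
have $3v-2$ disjoint nonempty subsequences of length at most $u$ with sums
in $uH\cong C_v^2$. By Theorem \ref{two}, a nonempty selection of at most
$v$ of them has sum $0$. This proves the first inequality, and the second is
\eqref{hyp}.

Let $S$ be a zero-sum free sequence over $G$ of length
$$D^*(G)-2=d+m+n-3=(D(K)-3)Q+4Q+d-3.$$
By \eqref{etaH} and Lemma \ref{extract}, $S$ has $D(K)-2$ disjoint nonempty
subsequences of length at most $Q$ with sums in $K$. These sums form a
zero-sum free sequence $W$. The remaining terms form a sequence $R$ with
$$|R|\ge 3Q+d-3=D(H)+Q-2.$$

By Lemma \ref{coset}, some homomorphism $\chi:K\to\F_p$ takes the value $1$
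at all elements of $K$ extending $W$. Define $\phi$ as in Lemma
\ref{weight}. If $T$ is a nonempty subsequence of $R$ with sum in $K$, then
$\sigma(T)$ extends $W$. So only the empty subsequence contributes to
$\phi(0)$, and $\phi(0)=1$. If $x$ extends $S$, then every element
$x+\sigma(T)$ lying in $K$ extends $W$, and so $\phi(x)=0$. By Lemma
\ref{weight}, $1-\phi$ is a homomorphism, and it equals $1$ at every element
extending $S$.
\end{proof}

\begin{proofof}{Theorem}{\ref{main}}
Let $q$ be the largest power of $p$ dividing $m$. Let $v$ and $w$ be the
least powers of $p$ with $v\ge9$ and $w\ge3$. Then $vw$ equals
$64,27,125,343$ for $p=2,3,5,7$, and $vw=p^2$ for $p\ge 11$. In all cases
$vw\le16p^2$, so $u=q/(vw)$ is a power of $p$ with $u\ge3D(P)$. By Lemma
\ref{short}, $\eta(P\oplus C_u^2)\le 12u-5$, and \eqref{hyp} holds. Lemma
\ref{transfer} and \eqref{good} now give (i) and (ii).

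We turn to (iii). Choose a basis of $G$ containing an element $e$ of order
$n$. Take $e$ with multiplicity $2n-1$ and every other basis element $e'$
with multiplicity ${\rm ord}(e')-1$. This sequence has length $D(G)+n-1$, and
its nonempty zero-sum subsequences all have length $n$.

Now suppose that $|S|=D(G)+n$ and that all nonempty zero-sum subsequences of
$S$ have the same length $t$. Then $t>n$. Otherwise the complement of one of
them would contain another, and their union would have length $2t$.

Using Lemma \ref{short} repeatedly, we find at least $(m+2n)/u-11$ disjoint
subsequences of length $u$ with sums in $uG\cong C_{m/u}\oplus C_{n/u}$.
Recall that $m/u\ge vw\ge27$.

\medskip
{\bf Case 1} $n\ge 2m$.

We have $(m+2n)/u-11\ge(2m+n)/u-2=\eta(uG)$. Hence $t\le u\cdot n/u=n$, a
contradiction.

\medskip
{\bf Case 2} $n=m$.

We have $3m/u-11\ge 2m/u-1=D(uG)$, so $t\le 2m-u$. Thus $m<t<2m$.

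Write $m=aq$, so that $G/aG\cong C_a^2$ and $aG\cong P\oplus C_q^2$. By
Reiher's case of Theorem \ref{egz}, $S$ has $3q-3$ disjoint subsequences of
length $a$ with sums in $aG$. Let $S'$ be the sequence of these sums. Then
$$|S'|-D(aG)=q-1-D(P)\ge q/2.$$
In particular $S'$ has nonempty zero-sum subsequences, and all of them have
length $t'=t/a$. Since $q<t'<2q$, the largest power $q'$ of $p$ dividing
$t'$ is at most $q/2$. The function
$$f(T)=\binom{t'}{q'}-\binom{|T|}{q'}$$
has degree $\le q'$ and vanishes on the nonempty zero-sum subsequences of
$S'$. By Lucas' theorem, its value at the empty subsequence is not divisible
by $p$. This contradicts Lemma \ref{cong}.
\end{proofof}

\begin{proofof}{Theorem}{\ref{three}}
We have $c_p=vw$, where $v$ and $w$ are the least powers of $p$ with
$v\ge15$ and $w\ge 3$. Take $P=C_q$ and $u=q$. By \eqref{eta3},
$$\eta(C_q^3)\le 19q-18\le (v+3)q+(q-1)-3,$$
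which is \eqref{hyp}. By Lemma \ref{transfer}, the group
$K=bG\cong C_q\oplus C_{n_2/b}\oplus C_{n_3/b}$ is $p$-good. So
$D(K)=(n_1+n_2+n_3)/b-2$. Since $G/K\cong C_b^3$, Lemma \ref{extract} and
\eqref{eta3} give
$$D(G)\le b(D(K)-1)+19b-18=D^*(G)+16(b-1).$$
This includes the case $b=1$.

It remains to treat $b=2$, where we follow the method of \cite{vEB}. We may
assume that $p$ is odd, since otherwise $q$ can be replaced by $2q$. Suppose
that $S$ is zero-sum free of length $D^*(G)=2D(K)+2$. Any $8$ elements of
$C_2^3$ contain a zero or two equal terms. So $S$ has $D(K)-2$ disjoint
nonempty subsequences of length at most $2$ with sums in $K$, and six further
terms $g_1,\ldots,g_6$.

Let $\chi:K\to\F_p$ be a homomorphism equal to $1$ at all elements extending
the sequence of these sums. Extend it to $G$ by $\chi(g)=\chi(2g)/2$. The
vectors $t\in\{0,1\}^6$ with $\sum t_ig_i\in K$ form a subspace of
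$\F_2^6$, which contains a subspace $Z$ of dimension $3$. We have
$$\sum_{i=1}^6t_i\chi(g_i)=1\qquad\mbox{for all } t\in Z\setminus\{0\}.$$
Write $t_i=(1-\epsilon_i(t))/2$, where $\epsilon_i:Z\to\{\pm1\}$ is a
character. One of the seven nontrivial characters of $Z$, say $\epsilon$,
differs from all the $\epsilon_i$. By orthogonality, we get in $\F_p$
$$0=\sum_{t\in Z}\epsilon(t)\sum_{i=1}^6t_i\chi(g_i)
=\sum_{t\in Z\setminus\{0\}}\epsilon(t)=-1,$$
a contradiction.
\end{proofof}

\end{document}
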